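\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Closed elliptic manifolds which are not BLD-elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\ge 7$ we construct a closed $n$-manifold which receives a Lipschitz map of positive asymptotic degree from $\R^n$, but no mapping of bounded length distortion. The obstruction is that, if $N$ is closed and BLD-elliptic and $\pi_1(N)$ has order of growth $k$, then the universal cover of $N$ has no rational homology above degree $n-k$.
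\end{abstract}

\subjclass[2020]{30C65 (53C23, 57M12)}

\maketitle

\section{Introduction}

This paper compares three ways of wrapping $\R^n$, $n\ge2$, around a closed, connected, and oriented Riemannian $n$-manifold $N$. Following Gromov \cite[2.41]{Gromov-book}, we call $N$ \emph{elliptic} if there is a Lipschitz map $f\colon \R^n\to N$ whose Jacobian satisfies
\[
\limsup_{r\to\infty} r^{-n}\int_{B(0,r)} J_f>0.
\]
The manifold is \emph{quasiregularly elliptic} if there is a non-constant continuous map $f\in W^{1,n}_{\mathrm{loc}}(\R^n,N)$ with $|Df|^n\le KJ_f$ almost everywhere for some constant $K$. It is \emph{BLD-elliptic} \cite{LeDonnePankka} if there is a Lipschitz map $f\colon\R^n\to N$ with $J_f\ge c>0$ almost everywhere; these are the mappings of \emph{bounded length distortion} of Martio and V\"ais\"al\"a \cite{MartioVaisala}. The third property implies the other two.

In dimensions $2$ and $3$ the three classes coincide, and in higher dimensions they obey the same principal restrictions. The order of growth $\ord(\pi_1(N))$ of the fundamental group is at most $n$ by theorems of Varopoulos \cite{VSC} and Gromov \cite[2.42]{Gromov-book}. The group is virtually abelian by Le Donne and Pankka \cite{LeDonnePankka} in the BLD case, and by Manin and Prywes \cite{ManinPrywes} in general. The ring $H^*(N;\R)$ embeds in $\bigwedge^*\R^n$ by Berdnikov, Guth, and Manin \cite{BGM} and by Heikkil\"a and Pankka \cite{HeikkilaPankka}, after the work of Prywes \cite{Prywes}.

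It has been open whether the three classes are equal. Gromov \cite[p.~67]{Gromov-book} proposed to obtain quasiregular maps by optimizing Lipschitz maps of positive asymptotic degree, and Pankka suggested that quasiregularly elliptic manifolds are BLD-elliptic; see \cite[Sections 1.1, 1.5, and 1.6]{ManinPrywes}. The known examples distinguishing the notions are open manifolds \cite{ManinPrywes}. We show that the three classes are not equal for closed manifolds either.

\begin{theorem}\label{thm:main}
For every $n\ge 7$ there is a closed elliptic $n$-manifold $N$, with $\pi_1(N)=\Z^{n-2}$, which is not BLD-elliptic.
\end{theorem}

\begin{corollary}\label{cor:either}
In each dimension $n\ge7$, at least one of the following statements is false:
\begin{enumerate}
\item every closed elliptic manifold is quasiregularly elliptic;
\item every closed quasiregularly elliptic manifold is BLD-elliptic.
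\end{enumerate}
\end{corollary}

We do not determine which of the two statements fails, since we do not know whether our examples are quasiregularly elliptic.

The obstruction originates in the work of Luisto and Pankka \cite{LuistoPankka} on the extremal case $\ord(\pi_1(N))=n$. Their idea is that the volume growth of the universal cover $\tilde N$ forces the lift of a normalized quasiregular map to be proper, after which Poincar\'e duality shows that $\tilde N$ is rationally acyclic; see \cite[Section 1.2]{ManinPrywes} regarding the coefficients. We carry this idea over to all orders of growth.

Call a quasiregular map $f\colon\R^n\to N$ \emph{coarsely BLD} if it is uniformly continuous and
\begin{equation}\label{eq:coarse}
\inf_{x\in\R^n}\diam f(B(x,1))>0.
\end{equation}
BLD maps are coarsely BLD, by the weak continuity of Jacobians. So are the non-constant quasiregular maps which are periodic under a lattice. On a quasiregularly elliptic manifold, uniform continuity can always be achieved by Zalcman's lemma \cite[Corollary 2.2]{BonkHeinonen}, so \eqref{eq:coarse} is the essential assumption.

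\begin{theorem}\label{thm:obstruction}
Let $N$ be a closed, connected, and oriented Riemannian $n$-manifold with $\ord(\pi_1(N))=k$. If there is a coarsely BLD map $\R^n\to N$, then
\[
H_i(\tilde N;\Q)=0\quad\text{for all } i>n-k.
\]
\end{theorem}

The range of degrees is sharp, as $\bT^k\times\bS^{n-k}$ shows for $k\le n-2$. The manifolds in Theorem \ref{thm:main} have $n-k=2$ and $H_3(\tilde N;\Q)\ne0$. Since a quasiregular map which is constant on a ball is constant, the Arzel\`a--Ascoli theorem gives the following.

\begin{corollary}\label{cor:holes}
Let $N$ be one of the manifolds constructed for Theorem \ref{thm:main}. Then every uniformly continuous quasiregular map $f\colon\R^n\to N$ has a sequence of translates converging locally uniformly to a constant. In particular, if $f$ is Lipschitz, then $\inf_x\int_{B(x,r)}J_f=0$ for every $r>0$.
\end{corollary}

Thus a $1$-Lipschitz map into $N$ which attains a fixed fraction of the largest possible degree on every $r$-ball is never quasiregular. This rules out Gromov's optimization in the form described in \cite[Section 1.6]{ManinPrywes}.

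\subsection{Sketch of the proof of Theorem \ref{thm:main}}

In Section \ref{sec:fibers} we find the substitute for properness: at large scales, the fibers of the lift $\R^n\to\tilde N$ are at most $(n-k)$-dimensional. In Section \ref{sec:homology} we push the fibers into the $(n-k)$-skeleton of a grid and deduce Theorem \ref{thm:obstruction} by duality.

The seven-dimensional example is a mapping torus of $(\bS^2\times\bT^4)\#(\bS^3\times\bS^3)$, with a monodromy acting hyperbolically on $H_3(\bS^3\times\bS^3)$. When one tries to lift a periodic map $\R^7\to\bS^2\times\bT^5$ to this manifold, one meets the same obstruction over each unit square of $\R^2$. We collect these obstructions and transport them to infinity. In Section \ref{sec:distortion} we show that $2^l$ of them can be carried at a cost polynomial in $l$. The resulting map fails to be Lipschitz only near a sparse family of hyperplanes, and a reparametrization, given in Section \ref{sec:slabs}, removes this defect. The pieces are put together in Section \ref{sec:example}.

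\section{The size of fibers}\label{sec:fibers}

In this section, $f\colon\R^n\to N$ is coarsely BLD, $\tilde f\colon\R^n\to\tilde N$ is a lift of $f$, and $\Gamma$ is the deck group. By \cite{VSC,Gromov81,Bass}, the number $k=\ord(\Gamma)$ is an integer, $k\le n$, and word balls of radius $r\ge1$ in $\Gamma$ have at least $cr^k$ elements. For the basic properties of quasiregular maps we refer to \cite{Rickman}.

\begin{lemma}\label{lemma:open}
We have $\sup_x\int_{B(x,1)}|Df|^n<\infty$. Moreover, there is $\rho>0$ such that $\tilde f(B(x,j))\supset B(\tilde f(x),j\rho)$ for all $x\in\R^n$ and all integers $j\ge1$.
\end{lemma}

\begin{proof}
By uniform continuity, balls of a small fixed radius are mapped into uniformly bilipschitz charts. The Caccioppoli inequality gives the first claim.

Since $\tilde N$ is geodesic, it suffices to prove the second claim for $j=1$. Suppose it fails. Composing $\tilde f$ with translations and deck transformations, we find maps $f_\nu$ and points $y_\nu\notin f_\nu(B(0,1))$ such that $f_\nu$ converges locally uniformly to a map $f_\infty$ and $y_\nu\to f_\infty(0)$. The limit is quasiregular, and it is non-constant by \eqref{eq:coarse}. By Reshetnyak's theorem it is discrete and sense-preserving. Hence it has positive degree at $f_\infty(0)$ on some ball $B(0,t)$, $t<1$. For large $\nu$, the degree of $f_\nu$ at $y_\nu$ on this ball is the same. This is a contradiction.
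\end{proof}

Fix a smooth compactly supported function $\varphi\ge0$ on $\tilde N$ satisfying $\sum_{g\in\Gamma}\varphi\circ g^{-1}=1$, and put $\vartheta_g=(\varphi\circ g^{-1})\vol_{\tilde N}$. Given $x\in\R^n$ and $r\ge1$, let
\[
\eta(z)=\exp(-|z-x|/r),\qquad P(g)=\int_{\R^n}\eta\,\tilde f^*\vartheta_g,\qquad V(Z)=\sum_{Q}\eta(z_Q).
\]
Here $Z\subset\tilde N$ is compact, the sum is over the unit lattice cubes $Q$ meeting $\tilde f^{-1}Z$, and $z_Q$ is the center of $Q$. By Lemma \ref{lemma:open}, $0<P(g)<\infty$. Since $|d\eta|\le\eta/r$, the same lemma gives
\begin{equation}\label{eq:parts}
\Big|\int_{\R^n}d\eta\wedge\xi\Big|\le \frac Cr V(Z)
\end{equation}
for every $(n-1)$-form $\xi$ which vanishes outside $\tilde f^{-1}Z$ and satisfies $|\xi|\le(1+|Df|)^{n-1}$. The constant is independent of $x$, $r$, and $Z$.

The function $P$ is an averaged counting function. We compare its values in the spirit of the equidistribution theory of Mattila and Rickman \cite{MattilaRickman}. We denote by $e$ the neutral element of $\Gamma$.

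\begin{theorem}\label{thm:fibers}
For every compact $Z\subset\tilde N$ there is $C>0$, independent of $x$ and $r\ge1$, such that
\[
V(Z)\le CP(e)\quad\text{and}\quad P(e)\le Cr^{n-k}.
\]
In particular, $B(x,r)\cap\tilde f^{-1}Z$ meets $O(r^{n-k})$ unit lattice cubes, uniformly in $x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:open} there is $j=j(Z)$ such that $\tilde f(B(z_Q,j))\supset\spt\vartheta_g$ whenever $Q$ meets $\tilde f^{-1}(gZ)$. As $J_f\ge0$, the change of variables formula gives
\[
\int_{B(z_Q,j)}\eta\,\tilde f^*\vartheta_g\ge \exp(-j)\,\eta(z_Q)\,\vol(N).
\]
The balls $B(z_Q,j)$ have bounded overlap. Thus
\begin{equation}\label{eq:VP}
V(gZ)\le C(Z)P(g)\quad\text{for all } g\in\Gamma.
\end{equation}

Let $s$ belong to a finite symmetric generating set of $\Gamma$. The form $\vartheta_s-\vartheta_e$ has integral zero, and so it has a compactly supported primitive $\alpha_s$. Then $\vartheta_{gs}-\vartheta_g=d(g_*\alpha_s)$. We may integrate by parts, because $\eta$ decays exponentially and the energy of $f$ on unit balls is bounded. By \eqref{eq:parts} and \eqref{eq:VP},
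\[
|P(gs)-P(g)|=\Big|\int_{\R^n}d\eta\wedge\tilde f^*(g_*\alpha_s)\Big|\le\frac CrP(g).
\]
It follows that $P(e)\le(1+C/r)^rP(g)\le \exp(C)P(g)$ for all $g$ of word length at most $r$. Summing over these elements, we obtain
\[
r^kP(e)\le C\sum_{g\in\Gamma}P(g)=C\int_{\R^n}\eta J_f\le Cr^n.\qedhere
\]
\end{proof}

For $k=n$, Theorem \ref{thm:fibers} says that $\tilde f$ is proper, as in \cite{LuistoPankka}.

\section{Volume growth and homology of the universal cover}\label{sec:homology}

In this section we prove Theorem \ref{thm:obstruction}. We use a version for sets of the deformation of Federer and Fleming \cite{FedererFleming}.

\begin{lemma}\label{lemma:FF}
Let $0\le m<n$ be an integer and $E\subset\R^n$. Suppose that $E\cap B(x,r)$ meets at most $C_1r^m$ unit lattice cubes for all $x$ and all $r\ge1$. Then there is a Lipschitz map $q\colon\R^n\to\R^n$, at bounded distance from the identity, such that $Dq$ has rank at most $m$ almost everywhere on $E$.
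\end{lemma}

\begin{proof}
Let $s=m+1/2$ and consider a cubical grid of side length $R\ge8$. Call a subset $Z$ of the $d$-skeleton \emph{$\varepsilon$-thin} if its intersection with each $d$-face is covered by finitely many balls $B(z_a,r_a)$ with $r_a\ge1$ and $\sum_a(r_a/R)^s\le\varepsilon$. The set $E$ is $CR^{-1/2}$-thin in the $n$-skeleton.

Suppose that $d>m$ and that $Z$ is $\varepsilon$-thin in the $d$-skeleton, with $\varepsilon$ small in terms of $n$. Let $\sigma$ be a $d$-face and $\sigma'$ the concentric cube of half the size. Since $d>s$, the balls $B(z_a,2r_a)$ cover at most a fraction $C\varepsilon$ of $\sigma'$, and the mean of $\sum_a(r_a/|c-z_a|)^s$ over $c\in\sigma'$ is at most $C\varepsilon$. Hence there is $c\in\sigma'$ with
\[
|c-z_a|\ge2r_a\ \text{ for all } a\qquad\text{and}\qquad\sum_a\Big(\frac{r_a}{|c-z_a|}\Big)^s\le C\varepsilon,
\]
where $C=C(n)$. Let $p\colon\sigma\setminus\{c\}\to\partial\sigma$ be the radial projection, and define on $\sigma$
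\[
q_d(z)=c+\min\{1,|z-c|\}\,(p(z)-c),\qquad q_d(c)=c.
\]
This map is $CR$-Lipschitz, fixes $\partial\sigma$, and agrees with $p$ on $Z\cap\sigma$. The image of $\sigma\cap B(z_a,r_a)$ lies in a ball of radius $\max\{1,CRr_a/|c-z_a|\}$. Each face meets a bounded number of others, so $q_d(Z)$ is $C\varepsilon$-thin in the $(d-1)$-skeleton. By coning over the higher faces, we extend $q_d$ to a Lipschitz map of $\R^n$ which takes each closed cube of the grid into itself.

If $R$ is large, this step applies successively for $d=n,\ldots,m+1$. The map $q=q_{m+1}\circ\cdots\circ q_n$ takes $E$ into a countable union of $m$-planes. Almost everywhere on the preimage of such a plane, the normal components of $q$ have zero derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
We may assume that $k\ge1$. Suppose that $H_i(\tilde N;\Q)\ne0$ for some $i>m:=n-k$. By Poincar\'e duality, there are a closed $i$-form $w$ and a closed compactly supported $(n-i)$-form $u$ on $\tilde N$ with $\int u\wedge w=\int\vartheta_e$. No bound on the growth of $w$ will be needed.

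Call an $(n-1)$-form $\xi$ on $\R^n$ \emph{admissible} if $|\xi|\le C(1+|Df|)^{n-1}$ and $\xi$ vanishes outside $\tilde f^{-1}Z$ for some compact $Z$. We show in three steps that $\tilde f^*\vartheta_e$ is the weak differential of an admissible form.

First, $\vartheta_e-u\wedge w=d\alpha$ for a compactly supported $\alpha$, and $\tilde f^*\alpha$ is admissible.

Second, embed $N$ in a Euclidean space, mollify $f$ at a small fixed scale, and project back to $N$. By uniform continuity this gives a smooth Lipschitz map. The projection of the linear homotopy joins it to $f$, and this homotopy $H$ satisfies $|\partial_tH|\le C$ and $|D_zH|\le C(1+|Df|)$. Lift $H$ to a homotopy between $\tilde f$ and a smooth Lipschitz map $F\colon\R^n\to\tilde N$. Its tracks have bounded length. Hence the homotopy formula gives an admissible primitive of $\tilde f^*(u\wedge w)-F^*(u\wedge w)$.

Third, the set $E=F^{-1}(\spt u)$ lies in $\tilde f^{-1}Z$ for some compact $Z$. By Theorem \ref{thm:fibers}, Lemma \ref{lemma:FF} applies to $E$. Since $i>m$, we have $(F\circ q)^*w=0$ almost everywhere on $E$. The homotopy formula for the Lipschitz map $(z,t)\mapsto F(tz+(1-t)q(z))$ gives a locally bounded form $\zeta$ with
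\[
d\zeta=F^*w-(F\circ q)^*w.
\]
This homotopy takes $E\times[0,1]$ into a compact set, so $\zeta$ is bounded on $E$. Therefore $F^*u\wedge\zeta$ is admissible, and
\[
F^*(u\wedge w)=F^*u\wedge d\zeta=\pm d(F^*u\wedge\zeta).
\]

We conclude that $\tilde f^*\vartheta_e=d\xi$ for an admissible $\xi$, which does not depend on $r$. By \eqref{eq:parts} and Theorem \ref{thm:fibers},
\[
P(e)=\Big|\int_{\R^n}d\eta\wedge\xi\Big|\le\frac CrP(e).
\]
Since $0<P(e)<\infty$, this is impossible for large $r$.
\end{proof}

\section{Exponential distortion in a mapping torus}\label{sec:distortion}

Regard $\bS^3$ as the group of unit quaternions. The diffeomorphism $(p,q)\mapsto(p^2q,pq)$ of $\bS^3\times\bS^3$ acts on $\pi_3=\Z^2$ by a matrix of trace $3$ and determinant $1$. It preserves the orientation, so it is isotopic to a diffeomorphism $h$ which is the identity near a closed smooth ball. Let $W$ be the complement of the interior of this ball, and let $X$ be the mapping torus of $h|W$. Then $W\simeq\bS^3\vee\bS^3$ and $\partial X=\partial W\times\bS^1$, where $\bS^1=\R/\Z$.

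Fix $*\in\partial W$, and let $\cS$ be the space of free loops in $X$, based at the loop $\sigma(s)=(*,s)$. The inclusion $\partial W\times\bS^1\to X$ defines a class $\iota\in\pi_5(\cS)$.

We write $I=[0,1]$. A \emph{spheroid} is a Lipschitz map $\gamma\colon I^5\times\bS^1\to X$ with $\gamma(z,\cdot)=\sigma$ for $z\in\partial I^5$. Spheroids are added by concatenation, and negated by reversal, in the first coordinate. Their homotopies are fixed on $\partial I^5\times\bS^1$.

It is known that hyperbolic monodromy distorts homotopy groups exponentially; see Manin \cite{Manin}. We need this for the class $\iota$, together with control of the homotopies which realize addition.

\begin{lemma}\label{lemma:addition}
There are integers $c,B\ge1$, a constant $C$, and spheroids $\gamma_M$ representing $Mc\iota$ for $M\in\Z$, such that $\gamma_{-M}=-\gamma_M$ and the following holds. If $l\ge1$ and $|M|,|M'|\le2^l$, then $\gamma_M+\gamma_{M'}$ and $\gamma_{M+M'}$ are joined by a $Cl^B$-Lipschitz homotopy.
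\end{lemma}

\begin{proof}
Let $X'$ be the compact polyhedron obtained from two copies of $X$ by attaching the ends of a cylinder $\bS^1\times I$ along the two copies of $\sigma$. Let $\cS'$ be its free loop space, based at the first copy of $\sigma$. Let $\mu\colon X'\to X$ be the map which identifies the two copies and projects the cylinder onto $\sigma$. Let $\tau\colon X'\to X'$ be the twist $(s,t)\mapsto(s+t,t)$ of the cylinder, extended by the identity. Then $\tau^j$ is $C(1+|j|)$-Lipschitz for all $j\in\Z$.

We claim that there are $\beta\in\pi_5(\cS')$ and $c\ge1$ with
\begin{equation}\label{eq:relation}
3\beta=\tau_*\beta+\tau_*^{-1}\beta\qquad\text{and}\qquad\mu_*\beta=c\iota.
\end{equation}
Let $e_1,e_2$ be the standard basis of $\pi_3(X)=\pi_3(W)$. The loop $\sigma$ acts on this group by a matrix $A$ with $\det A=1$ and $A+A^{-1}=3$. The universal cover of $X'$ is homotopy equivalent to a wedge of four $3$-spheres. The group $\pi_3(X')$ has a basis $a_1,a_2,b_1,b_2$ coming from the two copies of $e_1,e_2$, where the second copy is joined to the base point by the arc $\{0\}\times I$. In this basis $\sigma$ acts by $A\oplus A$. The twist winds the arc once around the cylinder, so it acts by $\mathrm{id}\oplus A^{\pm1}$.

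Consider the difference of Whitehead products
\[
\zeta=[a_1,b_2]-[a_2,b_1]\in\pi_5(X').
\]
By bilinearity, $\zeta$ is fixed by $\sigma$ and satisfies $3\zeta=\tau_*\zeta+\tau_*^{-1}\zeta$. Since $[e_2,e_1]=-[e_1,e_2]$, we also have $\mu_*\zeta=2[e_1,e_2]$. Up to sign, $[e_1,e_2]$ is the class of the inclusion of $\partial W$.

As $\zeta$ is fixed by $\sigma$, it is the image of a class $\hat\zeta\in\pi_5(\cS')$ under the evaluation of loops at $0$. By the exact sequence of the evaluation fibration, the kernels of $\pi_5(\cS')\to\pi_5(X')$ and $\pi_5(\cS)\to\pi_5(X)$ are quotients of $\pi_6(X')$ and $\pi_6(X)$, respectively. By Hilton's theorem \cite{Hilton}, the latter groups are finite sums of copies of $\pi_6(\bS^3)$ and $\pi_6(\bS^5)$, and hence finite. Thus $3\hat\zeta-\tau_*\hat\zeta-\tau_*^{-1}\hat\zeta$ and $\mu_*\hat\zeta\mp2\iota$ have finite order. A suitable non-zero multiple $\beta$ of $\hat\zeta$ satisfies \eqref{eq:relation}.

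Fix a Lipschitz representative of $\beta$, denoted by the same letter, and a Lipschitz homotopy realizing the first identity in \eqref{eq:relation}. Put $\beta_j=\mu\circ\tau^j\circ\beta$. This spheroid is $C(1+|j|)$-Lipschitz. Composing the fixed homotopy with $\mu\circ\tau^j$, we see that the \emph{relator}
\[
\beta_j+\beta_j+\beta_j-\beta_{j+1}-\beta_{j-1}
\]
has a $C(1+|j|)$-Lipschitz null-homotopy.

We now expand integers with bounded digits, by a rounding device familiar from symbolic covers of expansive automorphisms \cite{EinsiedlerSchmidt}. The Laurent polynomial $p=3-t-t^{-1}$ has the inverse
\[
G=\frac1{\sqrt5}\sum_{j\in\Z}\lambda^{-|j|}t^j,\qquad\lambda=\frac{3+\sqrt5}2,
\]
in $\ell^1(\Z)$. Let $U_M\in\Z[t,t^{-1}]$ be obtained by rounding the coefficients of $MG$ toward zero, and set
\[
R_M=M-pU_M=p\,(MG-U_M).
\]
The coefficients of $R_M$ are integers of absolute value at most $5$. If $|M|\le2^l$, then $U_M$ and $R_M$ involve only powers $t^j$ with $|j|\le Cl$. Moreover,
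\begin{equation}\label{eq:carry}
R_M+R_{M'}-R_{M+M'}=p\,(U_{M+M'}-U_M-U_{M'}),
\end{equation}
and the coefficients of the last factor have absolute value at most $3$.

For $M\ge0$, let $\gamma_M$ be the word in the letters $\pm\beta_j$ obtained from $R_M$ by replacing $t^j$ with $\beta_j$, and put $\gamma_{-M}=-\gamma_M$; the empty word is the constant spheroid. Since the relators are null-homotopic, $\gamma_M$ represents $M[\beta_0]=Mc\iota$.

By \eqref{eq:carry}, we can pass from $\gamma_M+\gamma_{M'}$ to $\gamma_{M+M'}$ by $O(l^2)$ moves, through words of length $O(l)$ in letters with $|j|\le Cl$. A move exchanges two adjacent letters, or inserts or deletes a cancelling pair, a relator, or the negative of a relator. Exchanges and cancellations are realized by precomposing the letters involved with fixed Lipschitz homotopies. Thus each move, including the adjustment of the parameter intervals, has Lipschitz constant bounded by a polynomial in $l$. So does the concatenation of the moves.
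\end{proof}

\section{Reparametrization near sparse hyperplanes}\label{sec:slabs}

In this section we show that large derivatives near a sparse family of hyperplanes can be removed by a change of variables. We denote by $\lip g(z)$ the infimum of the Lipschitz constants of a map $g$ on neighborhoods of $z$. This quantity is submultiplicative under composition, and a map on $\R^n$ with $\lip g\le L$ everywhere is $L$-Lipschitz.

Let $\mathcal K\subset\R^n$ be the $(n-1)$-skeleton of the unit grid. The holonomic approximation theorem \cite[Theorem 3.1.1]{EliashbergMishachev} states that a section of a jet bundle, given near a polyhedron of positive codimension, can be uniformly approximated by the jet of a smooth map near the image of the polyhedron under a $C^0$-small diffeomorphism. We apply it to $\mathcal K/\Z^n\subset\bT^n$ and to the constant $1$-jet of maps $\bT^n\to\R^n$ with value $0$ and derivative $-\mathrm{Id}$. After a cutoff, we obtain a diffeomorphism $\phi$ of $\R^n$, a smooth periodic map $v\colon\R^n\to\R^n$, and $0<\theta\le1$ such that $|\phi(z)-z|\le1$, $|v|\le1$, and
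\begin{equation}\label{eq:holonomic}
|\mathrm{Id}+Dv|\le\tfrac12\quad\text{on the $\theta$-neighborhood of }\phi(\mathcal K).
\end{equation}
Iteration of this one perturbation gives polynomial bounds.

\begin{lemma}\label{lemma:freeze}
There is $a=a(n)>0$ such that, for each $0<\delta\le1/2$, there is a $(1+2\delta)$-Lipschitz map $\psi\colon\R^n\to\R^n$ with the following properties:
\begin{enumerate}
\item $\psi$ maps the slab $\{|z_1|\le1\}$ into itself, is the identity outside it, and moves points by at most $2$;
\item $\lip\psi(z)\le2\delta$ whenever $\psi(z)$ lies in the slab $\{|z_1|\le\delta^a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_0=2+\sup|Dv|$ and define
\begin{gather*}
r_0=\frac{\delta}{10},\qquad r_{j+1}=\frac{\theta r_j}{6+\sqrt n},\\
b_0=1,\qquad \varepsilon_j=\frac{1+\delta-b_j}{C_0},\qquad b_{j+1}=b_j\Big(1-\frac{\varepsilon_j}2\Big).
\end{gather*}
Call a closed subset of $\{|z_1|<1\}$ \emph{separating} if it meets every path from $\{z_1\le-1\}$ to $\{z_1\ge1\}$. We construct separating sets $S_j\subset r_j\mathcal K$ and $(1+\delta)$-Lipschitz maps $\pi_j\colon\R^n\to\R^{n-1}$ such that $\lip\pi_j\le b_j$ on the $5r_j$-neighborhood of $S_j$. We start with $S_0=\{z_1=0\}$ and $\pi_0(z)=(z_2,\ldots,z_n)$.

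Given $S_j$ and $\pi_j$, let $\chi\colon\R^n\to[0,1]$ be a $(1/r_j)$-Lipschitz function which is $1$ on the $2r_j$-neighborhood of $S_j$ and $0$ outside its $3r_j$-neighborhood. Set
\[
\pi_{j+1}(z)=\pi_j\big(z+\varepsilon_j\chi(z)\,r_jv(z/r_j)\big).
\]
The inner map is $(1+C_0\varepsilon_j)$-Lipschitz and moves points by at most $r_j$. On the support of $\chi$ we thus have $\lip\pi_{j+1}\le b_j(1+C_0\varepsilon_j)\le1+\delta$, and elsewhere $\pi_{j+1}=\pi_j$. Hence $\pi_{j+1}$ is $(1+\delta)$-Lipschitz.

The set $S'=r_j\phi(S_j/r_j)$ is separating and lies within distance $r_j$ of $S_j$. On its open $\theta r_j$-neighborhood we have $\chi=1$, and by \eqref{eq:holonomic} the derivative of the inner map has norm at most $1-\varepsilon_j/2$. So $\lip\pi_{j+1}\le b_{j+1}$ there. Let $S_{j+1}$ be the union of the boundaries of the closed cubes of the $r_{j+1}$-grid which meet $S'$. This set is separating, and its $5r_{j+1}$-neighborhood lies in the $\theta r_j$-neighborhood of $S'$.

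Since $S_{j+1}$ lies within distance $2r_j$ of $S_j$ and $r_{j+1}\le r_j/6$, all the neighborhoods used above lie in $\{|z_1|<\delta\}$. This completes the induction. It also shows that $\pi_j=\pi_0$ for $|z_1|\ge\delta$, and we have $|\pi_j-\pi_0|\le(1+\delta)\sum_ir_i\le\delta$.

As long as $b_j\ge1/2$, the number $1+\delta-b_j$, which is initially $\delta$, grows at each step by a factor of at least $1+1/(4C_0)$. Afterwards $b_{j+1}\le(1-1/(4C_0))b_j$. Therefore $b_J\le\delta$ for some $J\le C\log(1/\delta)$, and $\delta r_J>\delta^a$ for a suitable $a=a(n)$.

Let $d(z)=\min\{\dist(z,S_J),r_J\}$ on the component of $\R^n\setminus S_J$ containing $\{z_1\ge\delta\}$, and let $d(z)$ be the negative of this quantity elsewhere. Then $d$ is $1$-Lipschitz and equals $\pm r_J$ for $\pm z_1\ge\delta$. Define $g=\delta d$ for $|z_1|\le\delta$ and $g(z)=z_1$ for $|z_1|\ge1$, and interpolate affinely in $z_1$ in between. The slope of the interpolation is at most $1/(1-\delta)\le1+2\delta$.

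The map $\psi=(g,\pi_J)$ is $(1+2\delta)$-Lipschitz and satisfies (1). If $|g(z)|\le\delta^a$, then $|z_1|<\delta$ and $\dist(z,S_J)<r_J$. This gives (2).
\end{proof}

For $l\ge0$, let
\[
L_l=\frac{4^l-1}3+4^l\Z.
\]
Then $\Z=L_0\supset L_1\supset\cdots$ and $\dist(0,L_l)=(4^l-1)/3$. Define families of parallel hyperplanes in $\R^n$ by $\Pi_i=\{z_1\in L_{2^i}\}$ for odd $i$ and $\Pi_i=\{z_2\in L_{2^i}\}$ for even $i$.

\begin{lemma}\label{lemma:reparam}
Let $B\ge1$, and let $f_0\colon\R^n\to N$ be a map such that, for every $i\ge0$,
\begin{equation}\label{eq:sparse}
\lip f_0(z)\le C2^{Bi}\quad\text{whenever}\quad\dist(z,\Pi_{i+1}\cup\Pi_{i+2})>1.
\end{equation}
Then there is a Lipschitz map $\Psi\colon\R^n\to\R^n$ such that $f_0\circ\Psi$ is Lipschitz and $|\Psi(z)-z|=o(|z|)$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta_i=2^{-Bi}$ and $R_i=2^{i^3}$. Choose $i_0\ge1$ so that, for all $i\ge i_0$,
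\begin{equation}\label{eq:scales}
10R_i<4^{2^i}\qquad\text{and}\qquad 1+2\sum_{j<i}R_j\le\delta_i^aR_i.
\end{equation}
For these $i$, the $R_i$-neighborhoods of the hyperplanes in $\Pi_i$ are disjoint. On each of them, let $\psi_i$ be a copy, scaled by $R_i$, of the map of Lemma \ref{lemma:freeze} with $\delta=\delta_i$. Elsewhere let $\psi_i$ be the identity.

The map $\psi_i$ is the identity on a ball of radius comparable to $4^{2^i}$ about the origin. Hence the sequence $\psi_{i_0}\circ\cdots\circ\psi_J$ is eventually constant on each compact set. Its limit $\Psi$ has Lipschitz constant at most $\Lambda=\prod_i(1+2\delta_i)<\infty$. Since $\sum_{j\le i}R_j=o(4^{2^i})$, we have $|\Psi(z)-z|=o(|z|)$.

Fix $z$ and let $y=\Psi(z)$. If $\dist(y,\Pi_i)>1$ for all $i\ge i_0$, then $\lip(f_0\circ\Psi)(z)\le C2^{Bi_0}\Lambda$. Otherwise, let $i$ be the largest index with $\dist(y,\Pi_i)\le1$. Then $\lip f_0(y)\le C2^{Bi}$. For large $J$, the point $\psi_i\circ\cdots\circ\psi_J(z)$ lies within distance $2\sum_{j<i}R_j$ of $y$. By \eqref{eq:scales}, it lies within distance $\delta_i^aR_i$ of $\Pi_i$. By Lemma \ref{lemma:freeze}, the factor $\psi_i$ therefore contributes at most $2\delta_i$ to $\lip\Psi(z)$. Thus
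\[
\lip(f_0\circ\Psi)(z)\le C2^{Bi}\cdot2\delta_i\Lambda=2C\Lambda.\qedhere
\]
\end{proof}

\section{Closed elliptic mapping tori}\label{sec:example}

In this section we complete the proof of Theorem \ref{thm:main}. Let $Y$ be the complement of the interior of a smooth closed ball in $\bS^2\times\bT^4$. Identify $\partial Y$ with $\partial W$, and set
\[
N=(Y\times\bS^1)\cup X.
\]
This closed oriented $7$-manifold is the mapping torus of $\mathrm{id}\#h$ on $(\bS^2\times\bT^4)\#(\bS^3\times\bS^3)$. Its fundamental group is $\Z^5$. Its universal cover is the product of $\R$ and the connected sum of $\bS^2\times\R^4$ with one copy of $\bS^3\times\bS^3$ for each element of $\Z^4$. In particular,
\begin{equation}\label{eq:H3}
H_3(\tilde N;\Q)\ne0.
\end{equation}

We first describe the periodic part of the map into $N$. Fix a smooth $6$-form $\nu_0$, compactly supported in $\inte Y$, with non-zero integral. Let $c$ be as in Lemma \ref{lemma:addition}.

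\begin{lemma}\label{lemma:block}
There are a cube $Q'\subset\bT^4$ and Lipschitz maps $g_0\colon\bT^4\to Y$ and $\Phi\colon I^2\times\bT^4\to Y$ such that
\begin{enumerate}
\item $g_0(Q')=\{*\}$;
\item $\Phi(x,y)=g_0(y)$ on $\partial I^2\times\bT^4$, except in the interior of the $5$-cube $(I\times\{0\})\times Q'$;
\item on this $5$-cube, $\Phi$ is a based map into $\partial Y$ of degree $\pm c$;
\item $\int\Phi^*\nu_0\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa\colon I\times[-1,1]\to\bS^2$ be a Lipschitz map which takes the boundary to a point $\infty$, the interior homeomorphically onto $\bS^2\setminus\{\infty\}$, and $I\times[-1,0]$ onto a closed hemisphere $\Delta$. Let $Q\subset\inte Q'$ be concentric closed cubes in $\bT^4$. After a bilipschitz change of coordinates, we may assume that $Y$ is the complement of $\inte(\Delta\times Q)$.

Let $\ell\colon\bT^4\to\bT^4$ be a Lipschitz map which fixes $Q$ pointwise, takes $Q'\setminus Q$ into $\partial Q$, and takes $\bT^4\setminus Q'$ into $\bT^4\setminus\inte Q$. It has degree one. Let $\chi\colon\bT^4\to I$ be a Lipschitz function which is $0$ on $Q$ and $1$ outside $\inte Q'$. Define
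\[
\Phi_0(x_1,x_2,y)=\big(\kappa(x_1,\,x_2-(1-x_2)\chi(y)),\ \ell(y)\big).
\]
This map takes values in $Y$. On $\partial I^2\times\bT^4$ it equals $(\infty,\ell(y))$, except on $(I\times\{0\})\times Q'$, which it maps into $\partial Y$. Its degree over the connected set $\inte Y\setminus(\{\infty\}\times\bT^4)$ is $\pm1$, and so is the degree of the $5$-cube over $\partial Y\setminus(\{\infty\}\times Q)$. Indeed, both maps are homeomorphisms over the points of these sets whose second coordinate lies in $\inte Q$.

Compose $\Phi_0$ with a Lipschitz self-map of the pair $(Y,\partial Y)$ which is homotopic to the identity and collapses the cell $\{\infty\}\times Q$ to $*$. This proves the lemma with $1$ in place of $c$. Finally, concatenate $c$ copies in the variable $x_1$.
\end{proof}

Next we route the obstructions to infinity.

\begin{lemma}\label{lemma:flow}
There is an integer flow on the edges of $\Z^2$, with net outflow $1$ at each vertex, such that the flow through each edge at $(j_1,j_2)$ is at most $C16^l$ in absolute value whenever $j_1,j_2\notin L_l$.
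\end{lemma}

\begin{proof}
Place a unit mass at each vertex. At stage $l=0,1,\ldots$, each point of $L_l\times L_l$ holds the mass $16^l$. Move it to the right until its first coordinate lies in $L_{l+1}$, and then upward until its second coordinate does. Each point of $L_{l+1}\times L_{l+1}$ receives $16$ such packets. Packets with different destinations use different edges, so stage $l$ contributes at most $16^{l+1}$ to an edge.

Every vertex visited at stage $l$ has a coordinate in $L_l$. This gives the stated bound. Since $\bigcap_lL_l=\emptyset$, each vertex is visited at only finitely many stages and is eventually left empty. Its net outflow is therefore $1$.
\end{proof}

\begin{lemma}\label{lemma:elliptic}
There is a Lipschitz map $f\colon\R^7\to N$ for which $r^{-7}\int_{B(0,r)}J_f$ has a positive limit as $r\to\infty$.
\end{lemma}

\begin{proof}
Identify $Q'$ with $I^4$. We extend each spheroid $I\times Q'\times\bS^1\to X$ to a map $I\times\bT^4\times\bS^1\to N$ by giving it the value $(g_0(y),s)$ for $y\notin Q'$. Homotopies of spheroids extend in the same way. Thus spheroids become based loops in the space of maps $\bT^4\times\bS^1\to N$. By Lemma \ref{lemma:block}, the boundary loop of the map
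\begin{equation}\label{eq:block}
I^2\times\bT^4\times\bS^1\to N,\qquad(x,y,s)\mapsto(\Phi(x,y),s),
\end{equation}
is an extended spheroid of class $\pm c\iota$. Replacing each $\gamma_M$ by $\gamma_{-M}$ if necessary, we may join it to $\gamma_1$ by a fixed Lipschitz homotopy of spheroids.

We now define a map $\R^2\times\bT^4\times\bS^1\to N$. Tile $\R^2$ by the unit squares centered at the points of $\Z^2$. Over a side of a square, oriented counterclockwise, use the spheroid $\gamma_M$, where $M$ is the outflow through this side in Lemma \ref{lemma:flow}. Since $\gamma_{-M}=-\gamma_M$, the definitions given by adjacent squares agree. Over the concentric square of half the size, use a rescaled copy of \eqref{eq:block}. The four outflows of a square add up to $1$. Hence three applications of Lemma \ref{lemma:addition}, followed by the fixed homotopy above, extend the map over the remaining annulus.

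Let $f_0\colon\R^7\to N$ be the composition of this map with the covering $\R^7\to\R^2\times\bT^4\times\bS^1$. Over a square whose center has no coordinate in $L_l$, the map $f_0$ is $Cl^B$-Lipschitz. Taking $l=2^{i+2}$, we obtain \eqref{eq:sparse}. Let $f=f_0\circ\Psi$ be the Lipschitz map given by Lemma \ref{lemma:reparam}.

It remains to compute the asymptotic degree. Extend $\nu=\nu_0\wedge ds$ by zero from $Y\times\bS^1$ to $N$. The form $f_0^*\nu$ vanishes over the annuli. Indeed, there $f_0$ takes values in $X$ when $y\in Q'$, and is independent of $x\in\R^2$ when $y\notin Q'$. Hence $f_0^*\nu=J\,dz$ for a bounded $\Z^7$-periodic function $J$. Its mean $\bar J$ is non-zero by Lemma \ref{lemma:block}(4).

Let $H(z,t)=(1-t)z+t\Psi(z)$. Stokes' theorem for the Lipschitz map $f_0\circ H$ on $\overline B(0,r)\times I$, together with the chain rule for Jacobians, gives
\begin{align*}
\Big|\int_{B(0,r)}f^*\nu-\int_{B(0,r)}f_0^*\nu\Big|
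&=\Big|\int_{\partial B(0,r)\times I}H^*(J\,dz)\Big|\\
&\le Cr^6\sup_{|z|=r}|\Psi(z)-z|=o(r^7).
\end{align*}
Thus $r^{-7}\int_{B(0,r)}f^*\nu\to\bar J\,|B(0,1)|$. The volume form of $N$ differs from a non-zero multiple of $\nu$ by an exact form, which contributes $O(r^6)$ because $f$ is Lipschitz. So $r^{-7}\int_{B(0,r)}J_f$ has a non-zero limit. After precomposing $f$ with a reflection if necessary, the limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider $N\times\bT^{n-7}$. The product of the map in Lemma \ref{lemma:elliptic} with the covering $\R^{n-7}\to\bT^{n-7}$ is Lipschitz and, by Fubini's theorem, has positive asymptotic degree. Hence this manifold is elliptic.

Its fundamental group is $\Z^{n-2}$, and by \eqref{eq:H3} its universal cover has non-trivial rational homology in degree $3>n-(n-2)$. By Theorem \ref{thm:obstruction}, it receives no coarsely BLD map from $\R^n$. In particular, it is not BLD-elliptic.
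\end{proof}

\end{document}
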